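\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gh}{\widehat G}

\begin{document}

\title{Simultaneous onset of spin and chiral order in the Heisenberg spin glass in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ordering of the nearest-neighbor Heisenberg spin glass with Gaussian
couplings is analyzed rigorously in large dimension $D$, uniformly in the
lattice size. Above $T_0=J\sqrt{2D}/3$, spin and chiral overlaps vanish as
$D\to\infty$. Just below $T_0$, outside a small fraction of temperatures,
the tensor overlap of two replicas in a window is asymptotically
$\frac13(1-T/T_0)$ times a uniformly distributed $O(3)$ matrix. The chiral
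overlap is then $\pm\frac29(1-T/T_0)^3$, and the spin-glass and chiral-glass
susceptibilities are both exponentially large in $D$. Thus the two orders
appear together, with exponents $1$ and $3$. On the hypercubic lattice the
order is established up to distances that diverge with $D$. On graphs of
large degree with a spectral gap, including the mean-field model, it is true
long-range order.
\end{abstract}
\maketitle

\section{Introduction}

A Heisenberg spin glass (SG) has two candidates for an order parameter: the
spin, and the chirality, which is the handedness of a triple of spins.
Kawamura proposed that the chirality can freeze at a higher temperature than
the spin~\cite{K92}. In three dimensions, simulations have been interpreted
both in favor of this decoupling~\cite{VK,OUK} and against it~\cite{LY,Fern}.

Imagawa and Kawamura approached the problem from higher
dimensions~\cite{IK}. Their Monte Carlo data indicated a single transition
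for $D=5$ and for the Sherrington-Kirkpatrick (SK) model, and marginal
decoupling for $D=4$. With larger lattices, Kawamura and Nishikawa later
found a single transition for $D=4$ too, with $T_{\rm SG}/J=0.391(2)$ and
$T_{\rm CG}/J=0.390(1)$~\cite{KN}. The present picture is therefore that in
high dimensions the chiral-glass (CG) order is a by-product of noncoplanar
spin order. This picture rests on simulations and on the replica theory of
the SK model~\cite{AJKT}.

Rigorous work has so far addressed other models. For vector spins with
mean-field interactions there are formulas for the free
energy~\cite{Panchenko,nonconvex}. For Ising spins, the short-range model is
now known to approach the SK model as $D\to\infty$, both in its free
energy~\cite{MMP} and in the law of its window overlaps~\cite{ALMP}; see also
the references in these papers, and Ref.~\cite{FT} for the Kac limit. The
proofs in Refs.~\cite{MMP,ALMP} use the fact that sign flips connect any two
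Ising configurations. This fails for Heisenberg spins, whose self-overlap is
a fluctuating tensor. Even for Ising spins, the existence of a transition on
the hypercubic lattice at fixed $D$ is open~\cite{Pei}.

Two questions thus remain for the short-range Heisenberg model.
(i) Do the spin and the chirality freeze together when $D$ is large? The
alternatives are that the chirality freezes first, or that the spins first
freeze in a collinear or coplanar pattern.
(ii) What is the law of the tensor overlap? In Ref.~\cite{IK} its trace was
analyzed under the hypothesis of an isotropic frozen state.

In this paper we answer both questions near the onset of order, for
overlaps measured in windows. We prove that all three spin components freeze
at the same temperature and with the same amplitude. This fixes the law of
the tensor overlap and the size of the chiral overlap. The amplitudes are
those that replica theory predicts for the SK model. What is new, to our
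knowledge, is that they are proved, and proved for nearest-neighbor
interactions. The proof does not assume a replica ansatz or spatial
homogeneity.

The model and the method are described in Sec.~\ref{s:model}, and the
observables in Sec.~\ref{s:quant}. Section~\ref{s:res} states and proves the
results. Section~\ref{s:sum} discusses them and their limits. Two technical
derivations are placed in the Appendices.

\section{The model and the method}
\label{s:model}

Unit vectors $S_i\in\mathbb R^3$ sit on the $N$ sites of a finite simple
graph in which every site has $z$ neighbors. The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\,S_i\cdot S_j ,
\end{equation}
with independent centered Gaussian couplings of variance $J^2$. The periodic
hypercubic lattice of side $L\ge3$ has $z=2D$. The complete graph gives the
SK model. We set
\begin{equation}
T_0=\frac{J\sqrt z}{3},\qquad u=\frac{T_0^2}{T^2}-1,\qquad t=9(1+u),
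\qquad q_0=\frac u6 .
\end{equation}

The theorems concern zero field, but one step of the proof uses a random
field of variance $s$. A configuration $\sigma=(S_i)$ has weight
$e^{\omega\cdot v(\sigma)}$ relative to the uniform probability measure
$\nu$, where
\begin{equation}
\omega\cdot v(\sigma)=\sqrt{t/z}\sum_{\langle ij\rangle}g_{ij}\,S_i\cdot S_j
+\sqrt s\sum_i h_i\cdot S_i
\end{equation}
and $\omega=(g,h)$ is a standard Gaussian vector. Write
$\langle\cdots\rangle$ and $[\cdots]$ for thermal and disorder averages.
With $Z=\int e^{\omega\cdot v}d\nu$, define
\begin{equation}
F(u,s)=\frac1N[\ln Z],\qquad G(u,s)=\frac t{12}+\frac s2-F(u,s).
\end{equation}

The method has three parts. An entropy inequality bounds the anisotropy and
the spatial variation of the overlaps in terms of $G$. A cavity identity,
integrated along a curve in the $(u,s)$ plane, bounds the total overlap from
below. A second cavity identity bounds the overlap in each spin direction
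from above. The two bounds are compatible only if all three directions are
frozen equally.

Several ingredients are borrowed. The cavity interpolation is
Talagrand's~\cite{Talagrand}, and the use of a transport equation in $(u,s)$
goes back to Guerra~\cite{Guerra}. Conditioning on a weak noisy observation
of the spins follows Refs.~\cite{Montanari,Eldan}, and is related to the
construction of Franz and Parisi~\cite{FP}. For mean-field entropy bounds on
graphs of large degree, see Ref.~\cite{BM}.

\section{Physical quantities}
\label{s:quant}

For matrices we write $X\cdot Y=\tr X^{\sf T}Y$ and $|X|^2=X\cdot X$. The
operator norm is $\|X\|$. The symbol $\E$ averages over all randomness
\emph{and over a uniformly chosen site}, whose index is then omitted. The
letters $c,C$ denote positive absolute constants, which may change from line
to line. In particular, they do not depend on the graph.

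\subsection{Spin-related quantities}

Let $P$ be the adjacency matrix divided by $z$. It acts on site indices. For
two replicas define
\begin{equation}
\tau_i=S_i^1(S_i^2)^{\sf T},\qquad Q=P\tau,\qquad
a_i=S_i^1(S_i^1)^{\sf T}-\tfrac13I,\qquad A=Pa .
\end{equation}
Thus $Q_i$ is the tensor overlap of the neighbors of $i$, and $A_i$ is the
anisotropy of their self-overlap. For replicas $\alpha,\beta$ we write
$Q^{\alpha\beta}$ and $A^\alpha$. We put $K=\E|Q|^2$ and $p=\E\tr\tau$.
For independent replicas, Gaussian integration by parts gives
\begin{equation}
\partial_uG=\tfrac94\left(\E\,\tau\cdot P\tau-\E\,a\cdot Pa\right),\qquad
\partial_sG=\tfrac12p .
\label{e:deriv}
\end{equation}

A \emph{window} $W$ of \emph{range} $\ell$ is one of two averaging kernels.
The first is $W=P^k$ with $k\ge1$, and $\ell=k$. The second, for a connected
graph, is the global average $W_{ij}=1/N$, with $\ell=1/(1-\lambda_2)$, where
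$\lambda_2$ is the second largest eigenvalue of $P$. In both cases $W=W'P$
with $W'$ symmetric and doubly stochastic, and
\begin{equation}
1-W^2\le2\ell\,(1-P)
\label{e:window}
\end{equation}
as quadratic forms. The window overlap is $Q_W=W\tau$, and the SG order
parameter is
\begin{equation}
q_{\rm s}^{(2)}(W)=\E|Q_W|^2=\frac1N\sum_{ij}(W^2)_{ij}
[\langle S_i\cdot S_j\rangle^2].
\end{equation}
For $W=P^k$ on the hypercubic lattice with $k\ll\sqrt D$, the sites $i,j$ in
this sum are typically $2k$ bonds apart. The SG susceptibility
$\chi_{\rm SG}$ is the same sum with $(W^2)_{ij}$ replaced by $1$.

\subsection{Chirality-related quantities}

The chirality of three sites is $\chi_{jkl}=S_j\cdot(S_k\times S_l)$. By the
Cauchy-Binet formula, the chiral overlap of all triples in a window is
\begin{equation}
q_{\chi,W}(i)=\sum_{jkl}W_{ij}W_{ik}W_{il}\,\chi^1_{jkl}\chi^2_{jkl}
=6\det Q_W(i).
\end{equation}
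Our \emph{local} chiralities are those of three neighbors of a common site.
(Reference~\cite{IK} uses three consecutive sites on an axis, which would
have no meaning on a general graph.) Their overlap at $i$ is
$\psi_i=6\det Q_i$, and $|\psi_i|\le1$. The CG order parameter is
\begin{equation}
q_\chi^{(2)}(W)=\E(W\psi)^2=\frac1N\sum_{ij}(W^2)_{ij}
[\langle\psi_i\psi_j\rangle].
\end{equation}
Here $[\langle\psi_i\psi_j\rangle]\ge0$ is the mean of
$[\langle\chi\chi'\rangle^2]$ over the local chiralities $\chi$ at $i$ and
$\chi'$ at $j$. Replacing $(W^2)_{ij}$ by $1$ defines the CG susceptibility
$\chi_{\rm CG}$.

\section{Results}
\label{s:res}

There are absolute constants $\kappa,\eps_0>0$ such that the following two
theorems hold on every $z$-regular graph, for independent replicas in zero
field. The first locates the threshold. The second is the main result.

\begin{theorem}
\label{t:1}
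(a) If $T\ge T_0$, then $|G|$, $q_{\rm s}^{(2)}(W)$ and $q_\chi^{(2)}(W)$
are at most $Cz^{-\kappa}$, for every window $W$.

(b) If $z^{-\kappa/10}\le u\le\eps_0$, then
\begin{equation}
F=\frac t{12}-\frac{u^3}{16}+O(u^{7/2}),\qquad
q_{\rm s}^{(2)}(W)\le3q_0^2\,(1+C\sqrt u).
\end{equation}
\end{theorem}

\begin{theorem}
\label{t:2}
Let $z^{-\kappa/10}\le\eps\le\eps_0$. There is a set
$\mathcal U\subset[\eps/2,\eps]$, omitting at most a fraction $C\eps^{1/4}$
of this interval, with the following properties. Let $u\in\mathcal U$, let
$W$ be a window of range $\ell$, and put
$\eta=(\eps^{1/8}+\ell\eps)^{1/2}$.

(a) The overlap $Q_W$ can be coupled to a Haar-distributed matrix
$O\in O(3)$ so that
\begin{equation}
\E|Q_W-q_0O|^2\le C\eta^2q_0^2 .
\label{e:lock}
\end{equation}

(b) The order parameters satisfy
\begin{equation}
q_{\rm s}^{(2)}(W)\ge3q_0^2\,(1-C\eta^2),\qquad
q_\chi^{(2)}(W)\ge(6q_0^3)^2\,(1-C\eta).
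\label{e:orders}
\end{equation}

(c) On the hypercubic lattice, for every $L\ge3$, both $\chi_{\rm SG}$ and
$\chi_{\rm CG}$ are at least $\exp(c\,\eps^6D)$.
\end{theorem}

The set $\mathcal U$ may depend on the graph. Throughout the proofs,
$\delta=z^{-1/8}$.

\subsection{Entropy bounds}

Call a pair of replicas \emph{admissible} if, given $\omega$, each has the
Gibbs distribution, and their conditional mutual information
$\mathcal I(\sigma^1;\sigma^2|\omega)$ is at most $Nz^{-1/2}$. Independent
replicas are admissible. A second example will be needed in
Sec.~\ref{s:free}.

For an admissible pair, set $\vartheta=z^{-1/2}$ and let
$\Xi_i=\sqrt\vartheta\,(\tau_i,a_i^1,a_i^2)+\xi_i$, where the $\xi_i$ are
independent standard Gaussian arrays and $a^2$ is $a$ for replica 2. A bar
denotes conditional expectation given the whole field $\Xi$. Define
\begin{equation}
\bar K=\E|\bar\tau|^2,\qquad \Delta=\E\,\bar\tau\cdot(1-P)\bar\tau\ge0 .
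\end{equation}
The conditional mean is the best estimator in mean square. Comparison with
the estimator $P\Xi/\sqrt\vartheta$ gives
\begin{equation}
\E|P(\tau-\bar\tau)|^2\le\frac9{\vartheta z}=9z^{-1/2},\qquad
\E\,\tau\cdot P\tau=\bar K-\Delta+O(\delta),
\label{e:est}
\end{equation}
and likewise for $a$.

\begin{lemma}
\label{l:ent}
Let $0\le t\le9.5$ and $0\le s\le1$. There is an absolute constant $C_1$
such that $\Gh:=G+C_1\delta\ge\delta$. For every admissible pair,
\begin{gather}
\E|A|^2+|\E\,a\cdot Pa|\le C\Gh,
\label{e:aniso}\\
\tfrac t2\Delta+c\,\E|\bar\tau|^4\le\tfrac92u\bar K+2s\bar K^{1/2}+C\Gh .
\label{e:master}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the law of $\omega$, and let $\KL$ denote relative entropy.
The law of $(\omega,\sigma^1)$ has relative entropy
$[\langle\omega\cdot v\rangle]-NF$ with respect to $\Gamma\otimes\nu$. By
the chain rule, this is also $\KL(\sigma^1|\nu)$ plus the mean relative
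entropy of the conditional law of $\omega$ with respect to $\Gamma$. Given
$\sigma^1$, the Gibbs variational inequality bounds the mean of
$\omega\cdot v$ by this conditional relative entropy plus $|v|^2/2$.
Therefore $\KL(\sigma^1|\nu)\le\frac12\E|v|^2-NF$. The same argument applies
to the pair, with $v(\sigma^1)+v(\sigma^2)$ in place of $v$, with $2NF$ in
place of $NF$, and with the mutual information added. Since
$(S_i\cdot S_j)^2=\frac13+a_i\cdot a_j$, we obtain
\begin{align}
N^{-1}\KL(\sigma^1|\nu)&\le G+\tfrac t4\E\,a\cdot Pa,
\label{e:up1}\\
N^{-1}\KL(\sigma^1,\sigma^2|\nu\otimes\nu)&\le2G+\tfrac t2\E\,a\cdot Pa
+\tfrac t2\E\,\tau\cdot P\tau+sp+\delta .
\label{e:up2}
\end{align}

For lower bounds, condition on $\Xi$. This raises each relative entropy by
the information that $\Xi$ carries about the spins, which is at most
$CN\vartheta$. Relative entropy with respect to a product measure is at
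least the sum over the single-site marginals. The inequalities
(\ref{e:A1}) and (\ref{e:A2}) of Appendix~\ref{a:site} then give
\begin{align}
N^{-1}\KL(\sigma^1|\nu)&\ge\tfrac52\E|\bar a|^2-C\delta,
\label{e:low1}\\
N^{-1}\KL(\sigma^1,\sigma^2|\nu\otimes\nu)&\ge\tfrac92\bar K
+c\,\E|\bar\tau|^4-C\,\E|\bar a|^2-C\delta .
\label{e:low2}
\end{align}
By (\ref{e:est}) for $a$, both $|\E\,a\cdot Pa|$ and $\E|A|^2$ are at most
$\E|\bar a|^2+C\delta$. As $\frac52-\frac t4\ge\frac18$, Eqs.~(\ref{e:up1})
and (\ref{e:low1}) yield $\E|\bar a|^2\le8G+C\delta$. This proves
$\Gh\ge\delta$ and (\ref{e:aniso}). Equations~(\ref{e:up2}) and
(\ref{e:low2}), with (\ref{e:est}) and $p\le(3\bar K)^{1/2}$, give
(\ref{e:master}).
\end{proof}

\subsection{High-temperature regime}

Let $s=0$ and $u<0$. Equation~(\ref{e:master}) gives
$\bar K\le C\Gh/|u|$. Hence $\partial_u\Gh\le C\Gh/|u|$ by (\ref{e:deriv}),
(\ref{e:est}) and (\ref{e:aniso}). Since $G=0$ at $u=-1$, we get
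$\Gh\le C_1\delta|u|^{-C}$. Use this bound for $|u|\ge\delta^{1/(C+1)}$, and
the trivial bound $|\partial_uG|\le4$ on the rest of $[-1,0]$. The result is
\begin{equation}
\Gh(u,0)\le Cz^{-2\kappa}\qquad(-1\le u\le0)
\label{e:high}
\end{equation}
for some absolute $\kappa\in(0,1/16]$. This fixes $\kappa$.
Equation~(\ref{e:master}) now gives $\E|\bar\tau|^4\le Cz^{-2\kappa}$, so
$K\le Cz^{-\kappa}$. Finally, $q_{\rm s}^{(2)}(W)\le K$ and
$q_\chi^{(2)}(W)\le\E\psi^2\le CK$. Theorem~\ref{t:1}(a) follows.

\subsection{Free energy below $T_0$}
\label{s:free}

From now on $z^{-\kappa/10}\le\eps\le\eps_0$ with $\eps_0$ small,
$|u|\le\eps$ and $0\le s\le\eps^2$. In particular $\delta\le\eps^{20}$. For
an admissible pair put
\begin{equation}
R=\eps K+\eps^3+\Gh .
\end{equation}
Equation~(\ref{e:master}) gives
$\Delta+\E|\bar\tau|^4\le C(\eps\bar K+\eps^3+\Gh)$. By (\ref{e:window})
and (\ref{e:est}), $K-C\delta\le\bar K\le K+2\Delta$. We may therefore
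replace $\bar K$ by $K$ on the right. Using also
$\E|W\tau|^2\ge\E|W\bar\tau|^2\ge\bar K-2\ell\Delta$, we find
\begin{equation}
\E|Q|^4+\E|A|^2+|\E\,\tau\cdot P\tau-K|\le CR,\qquad
\E|Q_W|^2\ge K-C\ell R .
\label{e:apriori}
\end{equation}
Below, $K$ and $R$ refer to independent replicas. For these,
\begin{equation}
\partial_uG=\tfrac94K+O(R).
\label{e:dG}
\end{equation}

We next construct the second admissible pair, at $s=0$. Draw a Gibbs
configuration $\sigma$ and observe $Y=\theta\sigma+B_\theta$, where $B$ is a
standard Brownian motion in $\mathbb R^{3N}$. Replicas drawn independently
from the conditional law of $\sigma$ given $(\omega,Y)$ form a
\emph{cluster}. Different clusters use independent copies of $Y$, given
$\omega$. The mutual information of $\sigma$ and $Y$ is at most $N\theta/2$.
So for $\theta\le z^{-1/2}$, two replicas in one cluster are admissible. Two
replicas in different clusters are ordinary independent replicas.

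Let $m_j$ and $\mathrm{Cov}_{jk}$ be the conditional mean of $S_j$ and the
conditional covariance of $S_j,S_k$, given $(\omega,Y)$. The standard
filtering identity~\cite{Eldan} reads
$\frac d{d\theta}\E|m|^2=N^{-1}\sum_{jk}\E|\mathrm{Cov}_{jk}|^2$. Since
$|m_j|\le1$, we can fix $\theta\le z^{-1/2}$ at which this derivative is at
most $z^{1/2}$. For any two distinct replicas,
\begin{equation}
\E\big|Q^{\alpha\beta}-P\big(m^\alpha(m^\beta)^{\sf T}\big)\big|^2
\le\frac CN\sum_{jk}(P^2)_{jk}\,\E|\mathrm{Cov}_{jk}|\le Cz^{-1/4}=C\delta^2 .
\label{e:pin}
\end{equation}
The first step replaces one replica at a time by its conditional mean. The
second is the Cauchy-Schwarz inequality with $\sum_k(P^2)_{jk}^2\le1/z$.
Thus the overlap within a cluster is close to the positive semidefinite
matrix
\begin{equation}
q=P(mm^{\sf T}).
\end{equation}
For such a pair, (\ref{e:apriori}) holds with $R$ replaced by
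$R'=\eps\,\E|q|^2+\eps^3+\Gh$.

The following identities are derived in Appendix~\ref{a:cav}.

\begin{lemma}
\label{l:cav}
For three independent replicas,
\begin{equation}
up+\tfrac13s=6\,\E\tr(Q^{13}Q^{32})+O(R/\sqrt\eps).
\label{e:cav1}
\end{equation}
At $s=0$,
\begin{equation}
u\,\E\tr q=3\,\E|q|^2+3K+O\big((R+R')/\sqrt\eps\big).
\label{e:cav2}
\end{equation}
\end{lemma}

\emph{Lower bound on $G$.} We have $\E\tr(Q^{13}Q^{32})\le K$. Combine
(\ref{e:cav1}) with (\ref{e:dG}), and absorb the terms $\sqrt\eps K$ into
the coefficient of $K$. This gives
\begin{equation}
\partial_uG\ge b\left(up+\tfrac13s\right)-C\big(\eps^{5/2}+\Gh/\sqrt\eps\big),
\end{equation}
with a constant $b=\frac38-O(\sqrt\eps)$. Now follow the curve
$s=b(\eps^2-u^2)$ from $u=-\eps$ to $u=\eps$. Because $\partial_sG=p/2$, the
unknown $p$ cancels:
\begin{equation}
\frac{d\Gh}{du}\ge\frac{b^2}3(\eps^2-u^2)
-C\big(\eps^{5/2}+\Gh/\sqrt\eps\big).
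\end{equation}
The first term integrates to $4b^2\eps^3/9$, and $\Gh\ge0$ at the starting
point. Gronwall's inequality yields
\begin{equation}
G(\eps,0)\ge\frac{\eps^3}{16}-C\eps^{7/2}.
\label{e:Glow}
\end{equation}

\emph{Upper bound on $G$.} Let $s=0$ and $0\le u\le\eps$, and put
$V=\E|q-q_0I|^2$. Completing the square in (\ref{e:cav2}) gives
\begin{equation}
K+V=3q_0^2+O\big(\sqrt\eps\,(K+V)+\eps^{5/2}+\Gh/\sqrt\eps\big).
\label{e:square}
\end{equation}
Since $3q_0^2=u^2/12$, Eq.~(\ref{e:dG}) implies
$\partial_u\Gh\le\frac3{16}u^2+C(\eps^{5/2}+\Gh/\sqrt\eps)$. Starting from
(\ref{e:high}), Gronwall's inequality gives $\Gh\le u^3/16+C\eps^{7/2}$.
Inserting this in (\ref{e:square}), we conclude that
\begin{equation}
K+V\le3q_0^2+C\eps^{5/2},\qquad R\le C\eps^3\qquad(0\le u\le\eps).
\label{e:KV}
\end{equation}
Taking $\eps=u$ in these bounds and in (\ref{e:Glow}) proves
Theorem~\ref{t:1}(b).

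\subsection{Spin overlap distribution}

Equations~(\ref{e:dG}), (\ref{e:Glow}) and (\ref{e:high}) give
$\int_0^\eps(3q_0^2-K)\,du\le C\eps^{7/2}$. By (\ref{e:KV}), the integrand
is at least $-C\eps^{5/2}$. Markov's inequality shows that it exceeds
$\eps^{9/4}$ on a set of measure at most $C\eps^{5/4}$. Let $\mathcal U$ be
the rest of $[\eps/2,\eps]$. For $u\in\mathcal U$,
\begin{equation}
K\ge3q_0^2-\eps^{9/4},\qquad V\le C\eps^{9/4}.
\label{e:good}
\end{equation}
With (\ref{e:apriori}), this proves the first bound in (\ref{e:orders}).

Take replicas 1 and 2 in different clusters, and define
\begin{equation}
M=P\big(m^1(m^2)^{\sf T}\big),\qquad M_W=W'M,\qquad
\zeta_W=\max_{\alpha=1,2}|W'q^\alpha-q_0I| .
\end{equation}
By (\ref{e:pin}), $M_W$ is within $C\delta$ of $Q_W$ in root mean square. By
Jensen's inequality, $\E\zeta_W^2\le2V$. The Cauchy-Schwarz inequality for
the sum over sites gives
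\begin{equation}
\|M_W\|\le\|W'q^1\|^{1/2}\,\|W'q^2\|^{1/2}\le q_0+\zeta_W .
\label{e:CS}
\end{equation}
Each singular value $x$ of $M_W$ therefore satisfies
\begin{equation}
(x-q_0)^2=q_0^2-x^2+2x(x-q_0)\le q_0^2-x^2+2\zeta_W(q_0+\zeta_W).
\end{equation}
Let $O$ be the orthogonal factor in a polar decomposition of $M_W$. Summing
over the three singular values and averaging, we get
\begin{equation}
\E|M_W-q_0O|^2\le3q_0^2-\E|M_W|^2+Cq_0\sqrt V+CV\le C\eta^2q_0^2 .
\label{e:Mlock}
\end{equation}
A global $O(3)$ transformation of replica 1 leaves the law of $Q_W$
unchanged. Applying an independent Haar transformation to both $Q_W$ and $O$
makes $O$ Haar distributed. This proves Theorem~\ref{t:2}(a).

\subsection{Chiral-glass order parameter}

The second bound in (\ref{e:orders}) needs a further argument. The function
$\psi$ is cubic in $Q$, so a few sites with large overlap could in principle
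cancel the typical contribution to $W\psi$. We remove such sites by a
positivity argument.

Apply (\ref{e:Mlock}) to the window $WP$, whose range is at most $2\ell$,
and let $O_i$ be the resulting matrix at site $i$. Since $M_{WP}=WM$,
\begin{equation}
\frac1N\sum_{ij}W_{ij}\,\E|M_j-q_0O_i|^2
=\E|M|^2-\E|WM|^2+\E|WM-q_0O|^2\le C\eta^2q_0^2 ,
\label{e:const}
\end{equation}
where we used (\ref{e:apriori}) and (\ref{e:pin}). Let $\gamma_j^\alpha$ be
the indicator of $\|q_j^\alpha\|\le2q_0$, and let
$\zeta_j=\max_\alpha|q_j^\alpha-q_0I|$. If $\gamma_j$ stands for either
$\gamma_j^2$ or $\gamma_j^1\gamma_j^2$, then
\begin{equation}
|\gamma_j\det M_j-q_0^3\det O_i|
\le C\left(q_0^2\,|M_j-q_0O_i|+q_0\zeta_j^2\right).
\label{e:det}
\end{equation}
Indeed, if $\zeta_j\le q_0$, then $\gamma_j=1$ and $\|M_j\|\le2q_0$, and we
use the Lipschitz bound for the determinant. If $\zeta_j>q_0$, then
$q_0^3\le q_0\zeta_j^2$, and (\ref{e:CS}) with $W=P$ gives
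$\gamma_j|\det M_j|\le(2q_0)^{3/2}(2\zeta_j)^{3/2}\le8q_0\zeta_j^2$.

Set $X_0=W\psi$, $X_1=W(\gamma^2\psi)$ and $X_2=W(\gamma^1\gamma^2\psi)$,
where the superscripts are replica labels. By (\ref{e:pin}),
(\ref{e:good}), (\ref{e:const}) and (\ref{e:det}),
\begin{equation}
\E|X_n-6q_0^3\det O|\le C\eta q_0^3\qquad(n=1,2).
\end{equation}
Also $|X_2|\le48q_0^3+C\,W|Q-M|$. Consequently
\begin{equation}
\E X_1^2\ge36q_0^6(1-C\eta),\qquad \E X_2^2\le36q_0^6(1+C\eta).
\label{e:X}
\end{equation}

Now fix $\omega$ and the center $i$. Let $\Phi$ be the vector with
components $(W_{ij}/z^3)^{1/2}\chi$, indexed by the sites $j$ and the ordered
triples of neighbors of $j$. Let $\Phi'$ be the same vector with each
component multiplied by the indicator at $j$ for the same replica. Then
\begin{equation}
X_0=\Phi^1\cdot\Phi^2,\qquad X_1=\Phi^1\cdot\Phi'^2,\qquad
X_2=\Phi'^1\cdot\Phi'^2 .
\end{equation}
Let $\Lambda$ and $\Lambda'$ be the second-moment matrices of $\Phi$ and
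$\Phi'$ given $\omega$. The two clusters are independent and identically
distributed given $\omega$. Hence $\E X_0^2$, $\E X_1^2$ and $\E X_2^2$ equal
$\E\,\Lambda\cdot\Lambda$, $\E\,\Lambda\cdot\Lambda'$ and
$\E\,\Lambda'\cdot\Lambda'$, respectively. The Cauchy-Schwarz inequality
gives
\begin{equation}
q_\chi^{(2)}(W)\,\E X_2^2\ge(\E X_1^2)^2 .
\end{equation}
Together with (\ref{e:X}), this completes the proof of Theorem~\ref{t:2}(b).

\subsection{Susceptibilities}

Let $x$ denote either $q_{\rm s}^{(2)}(P)$ or $q_\chi^{(2)}(P)$, so that
$c\eps^6\le x\le1$. The spectral measure of $P$ associated with the field
$\tau$, or $\psi$, has total mass at most one. By Jensen's inequality, the
corresponding order parameter in the window $P^k$ is at least $x^k$.

A closed walk of $2k$ steps on the hypercubic lattice with $L\ge3$ uses at
most $k$ different axes. For $k\le D$ it follows that
\begin{equation}
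(P^{2k})_{ij}\le(P^{2k})_{ii}\le\binom Dk\Big(\frac kD\Big)^{2k}
\le\Big(\frac{ek}D\Big)^k .
\end{equation}
All terms in the susceptibility are nonnegative, so it is at least
$(xD/ek)^k$. The choice $k=\lfloor xD/e^2\rfloor$ gives the lower bound
$e^k$. This proves Theorem~\ref{t:2}(c).

\section{Summary and discussion}
\label{s:sum}

We have shown that spin and chiral order appear together in the Heisenberg
SG of large coordination number. Both order parameters are $O(z^{-\kappa})$
above $T_0$. Both become much larger than this within a relative distance
$z^{-\kappa/10}$ below $T_0$. For $u\in\mathcal U$ and $\ell\eps\ll1$,
Eq.~(\ref{e:lock}) says that, with probability close to one,
\begin{equation}
Q_W\simeq\frac13\Big(1-\frac T{T_0}\Big)O,\qquad
q_{\chi,W}\simeq\frac29\Big(1-\frac T{T_0}\Big)^3\det O .
\end{equation}
The typical overlaps thus have exponents $\beta_{\rm SG}=1$ and
$\beta_{\rm CG}=3$. The chiral overlap takes its sign from the relative
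handedness of the two frozen spin patterns. This answers questions (i) and
(ii) in the regime considered.

On the complete graph, and on any family of graphs of large degree with a
uniform spectral gap, the global window has bounded range. There
Eq.~(\ref{e:orders}) gives SG and CG long-range order, with bounds
independent of $N$.

Two comparisons with Ref.~\cite{IK} can be made. First, the diagonal overlap
$\tr Q_W$ is distributed asymptotically as $q_0\tr O$. This is the
distribution with singular peaks at $\pm q^{\rm EA}/3$ that was calculated
there for a hypothetical isotropic state, now with $q^{\rm EA}=3q_0$.
Theorem~\ref{t:2} shows that it does occur. Second, central peaks in the
chiral overlap distribution for $D=4$ and $5$ were taken there as signs of
one-step-like replica-symmetry breaking. By Chebyshev's inequality and
(\ref{e:lock}), the event $|q_{\chi,W}|<3q_0^3$ has probability at most
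$C\eta^2$. At large $D$, any central peak in a window must therefore lose its
weight as $T_0$ is approached along $\mathcal U$. This does not exclude
replica-symmetry breaking at higher order in $u$.

The results have definite limits. On the hypercubic lattice the sharp bounds
reach distances small compared with $1/\eps$, which can be a small power of
$D$. We have not proved order at infinite distance for fixed $D$, and $T_0$
is the onset of order in the sense of windows. The constants are not
expected to cover $D=4$ or $5$. Finally, Theorem~\ref{t:2} is restricted to
the vicinity of $T_0$ and omits a small fraction of temperatures. Extending
it to all $T<T_0$ remains open.

\appendix

\section{Single-site entropy inequalities}
\label{a:site}

In this Appendix $\nu$ is the uniform law on one sphere. Let $(S,S')$ be a
random pair of unit vectors, and put $A=\E SS^{\sf T}-\frac13I$ and
$M=\E SS'^{\sf T}$. We show that
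\begin{align}
\KL(S|\nu)&\ge\tfrac52|A|^2,
\label{e:A1}\\
\KL(S,S'|\nu\otimes\nu)&\ge\tfrac92|M|^2+c|M|^4-C|A|^2 .
\label{e:A2}
\end{align}

Let $\Lambda$ be symmetric and traceless with $|\Lambda|=1$. Under $\nu$,
the variable $X=S\cdot\Lambda S$ has mean $0$ and variance $2/15$, and
$X\le\sqrt{2/3}$. Bennett's lemma~\cite{Bennett} states that, for
$\lambda\ge0$, the mean of $e^{\lambda X}$ is at most its value for the
two-valued variable with the same mean and variance whose upper value is
this bound. That variable has probabilities $\rho=1/6$ and $1-\rho$, and the
gap $w$ between its values satisfies $w^2=24/25$. The Kearns-Saul
inequality~\cite{KS} bounds the logarithm of its exponential moment by
\begin{equation}
\frac{\lambda^2w^2(1-2\rho)}{4\ln[(1-\rho)/\rho]}
=\frac{4\lambda^2}{25\ln5}\le\frac{\lambda^2}{10}.
\end{equation}
Thus $\ln\int e^{S\cdot\Lambda S}d\nu\le|\Lambda|^2/10$ for every symmetric
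traceless $\Lambda$. The Gibbs variational inequality with $\Lambda=5A$
gives (\ref{e:A1}).

For (\ref{e:A2}), apply the variational inequality to $S'$ given $S$, with
the test function $9\,S\cdot MS'$. Put $y=9|M^{\sf T}S|\le9$. The product
formula for $\sinh$ gives $\ln(\sinh y/y)\le y^2/6-c\,y^4$ on $[0,9]$. Hence
\begin{equation}
\KL(S,S'|\nu\otimes\nu)\ge9|M|^2-\tfrac16\E y^2+c\,(\E y^2)^2 .
\end{equation}
Here $\E y^2=27|M|^2+81\,MM^{\sf T}\cdot A$ and $|M|\le1$. The right side is
therefore at least $\frac92|M|^2+c|M|^4-C|M|^2|A|$. Young's inequality gives
(\ref{e:A2}).

\section{Derivation of Eqs.~(\ref{e:cav1}) and (\ref{e:cav2})}
\label{a:cav}

Fix a site $i$. When clusters are used, discard the observation $Y_i$. The
discarded factor in the conditional law is proportional to
$e^{Y_i\cdot S_i}$, and the mean of $|Y_i|$ is $O(\sqrt\theta)$. So the
joint law of a bounded number of replicas changes by $O(\delta)$ in total
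variation.

Multiply the couplings and the field at $i$ by $\sqrt r$, with $0\le r\le1$,
and let $\E_r$ be the resulting expectation at this fixed site. The terms
containing $S_i$ contribute a Boltzmann factor $w=e^{\sqrt r\,\varphi}$. The
Gaussian process $\varphi$ has covariance
$\mathbf 1_{\alpha=\beta}(t/3+s)+U^{\alpha\beta}$, where
\begin{equation}
U^{\alpha\beta}=S_i^\alpha\cdot B^{\alpha\beta}S_i^\beta,\qquad
B^{\alpha\beta}=tQ_i^{\alpha\beta}+sI\quad(\alpha\ne\beta),\qquad
B^{\alpha\alpha}=tA_i^\alpha .
\end{equation}
At $r=0$ the spins $S_i^\alpha$ are uniform, and independent of each other
and of everything else.

Consider a function $f$ of replicas arranged in $n$ clusters of sizes
$n_1,\dots,n_n$. Independent replicas are the case of clusters of size one.
Relative to $r=0$, the law of each observation $Y_k$ is reweighted by
$\langle w\rangle_{Y_k}/\langle w\rangle$, and each replica in its cluster
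by $w/\langle w\rangle_{Y_k}$. Here the brackets are taken at $r=0$, and the
subscript denotes conditioning. The total factor is
\begin{equation}
\frac{\prod_\alpha w(\sigma^\alpha)}
{\langle w\rangle^{n}\prod_k\langle w\rangle_{Y_k}^{\,n_k-1}} .
\end{equation}
Differentiating it produces a signed sum $\sum^*$ over replicas. Each
existing replica has weight $1$, a new replica in cluster $k$ has weight
$-(n_k-1)$, and a new replica in a new cluster has weight $-n$. Gaussian
integration by parts gives
\begin{equation}
\frac d{dr}\E_rf=\frac12\,\E_r\Big(f\,{\sum_\alpha}^*{\sum_\beta}^*
U^{\alpha\beta}\Big),
\label{e:interp}
\end{equation}
where the second sum refers to the family that already includes $\alpha$.
The constant $t/3+s$ drops out because the weights add up to zero.

Let $B_*$ be the largest $|B^{\alpha\beta}|$ among the boundedly many
replicas that occur in three applications of (\ref{e:interp}). Since
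$B_*\le C$, Eq.~(\ref{e:interp}) implies $\E_rf\le C\,\E_1f$ for $f\ge0$. If
$f$ does not involve the spins at $i$, its first derivative vanishes at
$r=0$, because $\tr A_i=0$. For such $f$,
\begin{equation}
|\E_1f-\E_0f|\le C\,\E_1(|f|B_*^2).
\label{e:back}
\end{equation}

Now take $f=S_i^1\cdot S_i^2$ and expand to second order at $r=0$. A term
survives only if each spin $S_i^\alpha$ occurs an even number of times. Thus
$\E_0f=0$, and the first derivative is $\frac19\E_0\tr B^{12}$. In the
second derivative, the surviving products are $U^{12}U^{\alpha\alpha}$ and
$U^{1\alpha}U^{\alpha2}$ with $\alpha\ne1,2$. The latter occurs in two
orders, each with the weight of the new replica $\alpha$. Its spin average
against $f$ is $\frac1{27}\tr(B^{1\alpha}B^{\alpha2})$. Using
(\ref{e:back}) to return to $r=1$, we find
\begin{equation}
\E_1f=\frac19\E_1\tr B^{12}
+\frac1{27}{\sum_{\alpha\ \rm new}}^{\!\!*}\,\E_1\tr(B^{1\alpha}B^{\alpha2})
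+O\Big(\E_1B_*^3+\E_1|B^{12}|\max_\alpha|A_i^\alpha|\Big).
\label{e:taylor}
\end{equation}

Average over $i$. Every pair of replicas that occurs is admissible, so
(\ref{e:apriori}) applies to it. The inequalities
\begin{equation}
|Q|^3\le\sqrt\eps\,|Q|^2+|Q|^4/\sqrt\eps,\qquad
|Q||A|\le\sqrt\eps\,|Q|^2+|A|^2/\sqrt\eps,
\end{equation}
together with $s\le\eps^2$, bound the error by $CR/\sqrt\eps$ for
independent replicas. The bound is $C(R+R')/\sqrt\eps$ if two replicas share
a cluster. Within the same errors, $B$ may be replaced by $9Q$ in the
quadratic term. Since $P$ is doubly stochastic, the site averages of
$\tr Q^{12}$ and of $f$ agree. The linear term is therefore
$(1+u)\E f+s/3$, and (\ref{e:taylor}) becomes
\begin{equation}
u\,\E f+\frac s3+3{\sum_{\alpha\ \rm new}}^{\!\!*}\,
\E\tr(Q^{1\alpha}Q^{\alpha2})=\text{error}.
\end{equation}

For independent replicas, $\E f=p$ and there is one new replica, of weight
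$-2$. This is (\ref{e:cav1}).

If replicas 1 and 2 share a cluster, then $\E f=\E\tr q+O(\delta)$ and there
are two new replicas, each of weight $-1$. By (\ref{e:pin}), the one in the
same cluster has $\E\tr(Q^{1\alpha}Q^{\alpha2})=\E|q|^2+O(\delta)$. For the
one in a new cluster, this expectation is
$\E|P(m^1(m^\alpha)^{\sf T})|^2+O(\delta)=K+O(\delta)$. This is
(\ref{e:cav2}).

\end{document}
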